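# Analytic calculi and exact complexity for Gödel modal logics with both box and diamond

Claude

*Autonomous unpublished manuscript*

**Abstract.** Metcalfe and Olivetti gave analytic sequent-of-relations calculi and PSPACE bounds for the box-only and diamond-only fragments of Gödel modal logic K. We give such calculi for the full language. They cover crisp and fuzzy frames, every combination of seriality, reflexivity, symmetry and transitivity, and global assumptions. We also determine the complexity of validity in every case. In particular, Gödel K4 and S4 are EXPTIME-complete, whereas their classical counterparts are PSPACE-complete. Global consequence in Gödel K is EXPTIME-complete, without any assumption that infima and suprema are attained.

## 1. Introduction

### 1.1 Definitions

Formulas are built from variables and $\bot,\top$ using $\wedge,\vee,\to,\Box,\Diamond$. We write $\neg\varphi$ for $\varphi\to\bot$. On $[0,1]$, the operations $\wedge,\vee$ are minimum and maximum, and $a\to b$ is $1$ if $a\le b$ and $b$ otherwise. Thus $a\wedge r\le b$ iff $r\le a\to b$.

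A *model* consists of a nonempty set $W$, a map $R:W^2\to[0,1]$, and a value $p(x)\in[0,1]$ for each variable $p$ and world $x$. The constants have values $0$ and $1$, the propositional connectives act pointwise, and

$$\Box\varphi(x)=\inf_y\,(R(x,y)\to\varphi(y)),\qquad \Diamond\varphi(x)=\sup_y\,(R(x,y)\wedge\varphi(y)).$$

The model is *crisp* if $R$ takes only the values $0,1$. We consider four frame conditions:

- $\mathsf D$: for each $x$ there is $y$ with $R(x,y)=1$.
- $\mathsf T$: $R(x,x)=1$.
- $\mathsf B$: $R(x,y)=R(y,x)$.
- $\mathsf 4$: $R(x,y)\wedge R(y,z)\le R(x,z)$.

A *logic* $L$ is given by a set $X\subseteq\{\mathsf D,\mathsf T,\mathsf B,\mathsf 4\}$ and a choice between *crisp* and *fuzzy* (unrestricted) models.

A *sequent* is a finite set of relations $\alpha\lhd\beta$, where $\lhd\in\{<,\le\}$. We write $\mid$ for union. A world *refutes* a sequent if every relation in it is false there. For a finite set $\Gamma$ of formulas, $\Gamma\models_L S$ means that $S$ is not refuted in any $L$-model in which all members of $\Gamma$ have value $1$ everywhere.

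We identify a formula $\varphi$ with the sequent $\top\le\varphi$. Deciding $\Gamma\models_L\varphi$ is the *global consequence* problem. *Validity* is the case $\Gamma=\varnothing$.

### 1.2 Previous results

**Calculi.** Metcalfe and Olivetti [1] treated the one-modality fragments of K. They named the full language as the main open problem. They also conjectured that their calculi extend to the conditions above, "except possibly symmetry". For the full language there are now Hilbert systems [5, 6] and labelled tableaux for K based on an auxiliary semantics [7, 8]. There are also labelled calculi for the different logics of *witnessed* models, in which infima and suprema are attained [9].

**Validity.** Caicedo, Metcalfe, Rodríguez and Rogger [3] proved PSPACE-completeness for crisp and fuzzy K in the full language. Crisp and fuzzy S5 are coNP-complete [3, 4]. For crisp and fuzzy S4, Balbiani, Diéguez, Fernández-Duque and McLean [10] obtained nondeterministic exponential-time procedures from finite birelational countermodels. The best earlier lower bound I know for S4 is the PSPACE-hardness inherited from classical logic.

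**Global consequence.** Borgwardt, Distel and Peñaloza [11] obtained EXPTIME-completeness over witnessed models, in the setting of description logic. Vidal [12] proved undecidability for the Łukasiewicz and product analogues. To my knowledge, even decidability was open for unrestricted Gödel models.

### 1.3 Results

**Theorem 1.** For every logic $L$ and finite $\Gamma$, the calculus of Section 2 derives $S$ iff $\Gamma\models_L S$. The derivation can be chosen to contain only $\bot,\top$ and subformulas of $\Gamma$ and $S$. The calculus has no labels, and it has no cut rule unless $\mathsf B\in X$.

**Theorem 2.** For both crisp and fuzzy models, validity has the following complexity.

| Conditions | Logics | Validity |
|---|---|---|
| $\mathsf 4\notin X$ | K, KD, KT, KB, KDB, KTB | PSPACE-complete |
| $\mathsf 4\in X$, $\mathsf B\notin X$ | K4, KD4, S4 | EXPTIME-complete |
| $\mathsf 4,\mathsf B\in X$ | KB4, S5 | coNP-complete |

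Moreover, every set of formulas between the validities of fuzzy K4 and those of crisp S4 is EXPTIME-hard. For crisp K4, KD4 and S4, the diamond-only fragment is already EXPTIME-complete.

**Theorem 3.** Global consequence is in EXPTIME for every $L$. If $\{\mathsf B,\mathsf 4\}\not\subseteq X$, it is EXPTIME-complete, already for the diamond-only fragment.

Theorem 1 solves the full-language problem of [1] and confirms its conjecture. It also covers symmetry, using cuts on subformulas; I do not claim that those cuts can be eliminated.

In Theorem 2, the entries for K and S5 are the known results above, and KB4 follows by a short reduction to S5. The principal new entries are the middle row and the three symmetric logics in the first row.

The proofs use several existing ideas:

- the propositional rules of Baaz and Fermüller [2];
- interval valuations for cut-free completeness, as in Lahav and Avron [13];
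- order types and rescaled copies of witnesses [1, 3, 11];
- type elimination [14];
- analytic cut for symmetry [15].

## 2. The calculi

We write a rule as $C\Leftarrow P_1\,;\dots;P_k$, with displayed conclusion $C$ and displayed premises $P_i$.

### 2.1 Local rules

In a local rule, the same arbitrary side sequent is added to the conclusion and to each premise. It may overlap the displayed relations.

$$
\begin{array}{lrcl}
(\mathrm{id})&\alpha\le\alpha&\Leftarrow&\text{no premises}\\
(\mathrm{com})&\alpha\lhd\beta\mid\gamma\lhd'\delta&\Leftarrow&\alpha\le\delta\ ;\ \gamma\lhd\beta\\
(\mathrm{sub})&\alpha\le\beta&\Leftarrow&\alpha<\beta\\
(\mathrm{bd})&\varnothing&\Leftarrow&\alpha<\bot\mid\top<\alpha\mid\top\le\bot\\
(\mathrm{hyp})&\varnothing&\Leftarrow&\gamma<\top\qquad(\gamma\in\Gamma)\\[4pt]
(\wedge\lhd)&\alpha\wedge\beta\lhd\gamma&\Leftarrow&\alpha\lhd\gamma\mid\beta\lhd\gamma\\
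(\lhd\wedge)&\gamma\lhd\alpha\wedge\beta&\Leftarrow&\gamma\lhd\alpha\ ;\ \gamma\lhd\beta\\
(\vee\lhd)&\alpha\vee\beta\lhd\gamma&\Leftarrow&\alpha\lhd\gamma\ ;\ \beta\lhd\gamma\\
(\lhd\vee)&\gamma\lhd\alpha\vee\beta&\Leftarrow&\gamma\lhd\alpha\mid\gamma\lhd\beta\\
(\to<)&(\alpha\to\beta)<\gamma&\Leftarrow&\beta<\alpha\ ;\ \beta<\gamma\\
(\to\le)&(\alpha\to\beta)\le\gamma&\Leftarrow&\top\le\gamma\mid\beta<\alpha\ ;\ \beta\le\gamma\\
(<\to)&\gamma<(\alpha\to\beta)&\Leftarrow&\alpha\le\beta\mid\gamma<\beta\ ;\ \gamma<\top\\
(\le\to)&\gamma\le(\alpha\to\beta)&\Leftarrow&\alpha\le\beta\mid\gamma\le\beta
\end{array}
$$

The logical rules and (com) are those of [1]. The rules (sub) and (bd) replace its other structural rules.

If $\mathsf T\in X$, add the local rules

$$\Box\alpha\lhd\gamma\Leftarrow\alpha\lhd\gamma,\qquad\gamma\lhd\Diamond\alpha\Leftarrow\gamma\lhd\alpha.$$

If $\mathsf B\in X$, add the local rule (cut): $\varnothing\Leftarrow\alpha\le\beta\ ;\ \beta<\alpha$.

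### 2.2 Modal rules

The *basic lower pairs* are $(\bot,\bot)$, $(\top,\top)$, all $(\Box\varphi,\varphi)$ and, if $\mathsf 4\in X$, all $(\Box\varphi,\Box\varphi)$. The *basic upper pairs* are defined in the same way with $\Diamond$ in place of $\Box$.

The *lower pairs* are the basic lower pairs together with, if $\mathsf B\in X$, the reversals of the basic upper pairs. The *upper pairs* are the basic upper pairs together with, if $\mathsf B\in X$, the reversals of the basic lower pairs.

In every $L$-model, each lower pair $(\alpha,\alpha')$ and upper pair $(\beta,\beta')$ satisfies

$$\alpha(x)\wedge R(x,y)\le\alpha'(y),\qquad\beta'(y)\wedge R(x,y)\le\beta(x).\tag{1}$$

For the constant pairs and for $(\Box\varphi,\varphi)$ and $(\Diamond\varphi,\varphi)$, this is immediate. Under transitivity, for every $z$,

$$\Box\varphi(x)\wedge R(x,y)\wedge R(y,z)\le\varphi(z),\qquad R(x,y)\wedge R(y,z)\wedge\varphi(z)\le\Diamond\varphi(x),$$

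which gives (1) for the remaining basic pairs. For reversed pairs, use symmetry.

A *link* $i$ consists of a lower pair $(\alpha_i,\alpha_i')$, a symbol $\lhd_i$, and an upper pair $(\beta_i,\beta_i')$. For a finite set $I$ of links, put

$$M_I=\{\alpha_i\lhd_i\beta_i:i\in I\},\qquad M'_I=\{\alpha'_i\lhd_i\beta'_i:i\in I\}.$$

In a modal rule, an arbitrary side sequent is added **to the conclusion only**.

**Box rule.** Let $J$ be a finite nonempty set of lower pairs $(\gamma,\gamma')$. The displayed conclusion is

$$M_I\mid\{\gamma\le\Box\varphi\}_J.$$

In the fuzzy case there is one premise for each $K\subseteq I$:

$$M'_K\mid\{\alpha'_i\le\varphi:i\in I\setminus K\}\mid\{\gamma'\le\varphi\}_J.$$

In the crisp case the only premise is the one with $K=I$.

**Diamond rule.** Let $J$ be a finite nonempty set of upper pairs $(\delta,\delta')$. The rule is

$$M_I\mid\{\Diamond\varphi\le\delta\}_J\ \Leftarrow\ M'_I\mid\{\varphi\le\delta'\}_J.$$

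In the fuzzy case, the upper pair of each link in $I$ must belong to $J$.

**Seriality rule**, present if $\mathsf D\in X$: $\ M_I\Leftarrow M'_I$.

For example, the crisp box rule derives $\Box(p\vee q)\le\Diamond q\mid\Box(p\vee q)\le\Box p$ from $p\vee q\le q\mid p\vee q\le p$. The fuzzy rule also demands the invalid premise $p\vee q\le p$.

### 2.3 Soundness

**Lemma 4.** If $S$ is derivable, then $\Gamma\models_L S$.

*Proof.* Work in an $L$-model in which $\Gamma$ has value $1$ everywhere. The local rules are sound at each world. For (com), suppose that $\alpha\le\delta$ and $\gamma\lhd\beta$ hold. Either $\gamma<\delta$, or $\alpha\le\delta\le\gamma\lhd\beta$, so the conclusion holds. The other local rules follow directly from the truth definitions.

For the modal rules we use the following consequence of (1).

> (†) If $x$ refutes $\alpha_i\lhd_i\beta_i$, and $r=R(x,y)$ satisfies $r=1$ or $r>\beta_i(x)$, then $y$ refutes $\alpha_i'\lhd_i\beta_i'$.

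Indeed, in both cases $\beta_i'(y)\le\beta_i(x)$ and $\alpha_i'(y)\ge\alpha_i(x)\wedge r$.

Suppose $x$ refutes the conclusion of a modal rule. We find a world $y$ refuting a premise, and write $r=R(x,y)$.

*Box.* Let $c=\min_J\gamma(x)>\Box\varphi(x)$. Choose $y$ with $(r\to\varphi(y))<c$. Then $\varphi(y)<r\wedge c\le\gamma'(y)$ for all pairs in $J$. In the crisp case $r=1$, and (†) applies to all links. In the fuzzy case take $K=\{i\in I:\beta_i(x)<r\}$. For $i\in K$ apply (†). For $i\notin K$ we have $\alpha_i(x)\ge\beta_i(x)\ge r$, so $\alpha'_i(y)\ge r>\varphi(y)$.

*Diamond.* Let $c=\max_J\delta(x)<\Diamond\varphi(x)$. Choose $y$ with $r\wedge\varphi(y)>c$. By (1), $\delta'(y)\le c<\varphi(y)$ for all pairs in $J$. Either $r=1$, or the side condition gives $r>\beta_i(x)$ for all $i$. Apply (†).

*Seriality.* Choose $y$ with $r=1$ and apply (†). ∎

## 3. Saturated sequents

Fix a finite subformula-closed set $\Sigma\supseteq\Gamma\cup\{\bot,\top\}$. **In Sections 3 and 4, all sequents, pairs, rule instances and derivations use only formulas of $\Sigma$.**

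A sequent $H$ is *saturated* if, whenever it contains the displayed conclusion of a local rule instance, it contains one of the displayed premises. In particular, it contains no relation $\alpha\le\alpha$.

Let $\mathcal H_0$ be the set of saturated sequents. Let $\mathcal H_{k+1}$ consist of those $H\in\mathcal H_0$ with the following property:

> Every modal rule instance whose displayed conclusion is contained in $H$ has a premise contained in some member of $\mathcal H_k$.

By induction, these finite sets decrease. They therefore stabilize at a set $\mathcal H_\infty$. We use the convention $\infty+1=\infty$.

**Lemma 5.** Every underivable sequent is contained in a member of $\mathcal H_\infty$.

*Proof.* Every underivable sequent extends to a maximal underivable one. Let $H$ be maximal underivable.

If $H$ contains the displayed conclusion of a local rule instance, then $H$ follows from the sequents $H\mid P_i$. One of these is underivable, so it equals $H$. Thus $H$ is saturated.

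If $H$ contains the displayed conclusion of a modal rule instance, then some premise is underivable, and so extends to a maximal underivable sequent. By induction on $k$, all maximal underivable sequents belong to every $\mathcal H_k$. ∎

Without cut, a saturated sequent need not determine the order of its formulas. We represent it by assigning an interval to each formula.

A *state* is a pair $x=(l,u)$ of maps $\Sigma\to[0,1]$ satisfying the following conditions.

- **(S1)** $l\le u$, $u(\bot)=0$, $l(\top)=1$, and $l(\gamma)=1$ for $\gamma\in\Gamma$.
- **(S2)** $l(\alpha\circ\beta)\le l(\alpha)\circ l(\beta)$ and $u(\alpha\circ\beta)\ge u(\alpha)\circ u(\beta)$ for $\circ\in\{\wedge,\vee\}$.
- **(S3)** $l(\alpha\to\beta)\le (u(\alpha)\to l(\beta))$ and $u(\alpha\to\beta)\ge (l(\alpha)\to u(\beta))$.
- **(S4)** If $\mathsf T\in X$, then $l(\Box\alpha)\le l(\alpha)$ and $u(\alpha)\le u(\Diamond\alpha)$.
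- **(S5)** If $\mathsf B\in X$, then $l=u$.

We write $l_x,u_x$ for its components, and put

$$H(x)=\{\alpha\le\beta:l_x(\alpha)>u_x(\beta)\}\cup\{\alpha<\beta:l_x(\alpha)\ge u_x(\beta)\}.$$

**Lemma 6.** Every saturated sequent $H$ equals $H(x)$ for some state $x$.

*Proof.* Define a matrix $m$ as follows. Put $m(\alpha,\beta)=1$ if $(\alpha\le\beta)\in H$. Otherwise put $m(\alpha,\beta)=0$ if $(\alpha<\beta)\in H$, and $m(\alpha,\beta)=-1$ if not. By (sub), $(\alpha<\beta)\in H$ iff $m(\alpha,\beta)\ge0$.

Order rows and columns pointwise. Saturation under (com) gives

$$m(\alpha,\delta)\le0\le m(\gamma,\delta)\ \Longrightarrow\ m(\alpha,\cdot)\le m(\gamma,\cdot).\tag{2}$$

We also have

$$m(\alpha,\beta)\ge0\ge m(\alpha,\delta)\ \Longrightarrow\ m(\cdot,\beta)\ge m(\cdot,\delta).\tag{3}$$

To see this, assume the hypothesis of (3), and suppose $m(\gamma,\beta)<m(\gamma,\delta)$. Then $m(\gamma,\beta)\le0\le m(\gamma,\delta)$. Applying (2) in columns $\beta$ and $\delta$ shows that rows $\alpha$ and $\gamma$ are equal. This contradicts $m(\alpha,\beta)\ge m(\alpha,\delta)$.

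If two entries differ, the smaller is at most $0$ and the larger at least $0$. So (2) and (3) show that any two rows are comparable, and so are any two columns.

Take two copies $\alpha^l,\alpha^u$ of each formula, and define

$$
\begin{aligned}
\alpha^l\preceq\beta^u&\iff m(\alpha,\beta)\le0,&\qquad \alpha^l\preceq\gamma^l&\iff m(\alpha,\cdot)\le m(\gamma,\cdot),\\
\beta^u\preceq\alpha^l&\iff m(\alpha,\beta)\ge0,& \beta^u\preceq\delta^u&\iff m(\cdot,\beta)\ge m(\cdot,\delta).
\end{aligned}
$$

This relation is total. It is also transitive: the pattern $l,u,l$ is (2), the pattern $u,l,u$ is (3), and the other six patterns follow from the definitions.

By (bd) and (id), we have $\bot^u\preceq\alpha^l\preceq\alpha^u\preceq\top^l$ for all $\alpha$, and $\top^l\not\preceq\bot^u$. Hence the copies of $\bot$ lie in the least equivalence class, the copies of $\top$ lie in the greatest, and these classes differ.

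Embed the finite quotient chain in $[0,1]$ with endpoints $0$ and $1$. Let $l(\alpha),u(\alpha)$ be the images of $\alpha^l,\alpha^u$. Then $m(\alpha,\beta)$ is the sign of $l(\alpha)-u(\beta)$, so $H=H(x)$ for $x=(l,u)$. By construction:

- **(R)** $l(\alpha)\le l(\gamma)$ iff $(\alpha\lhd\beta)\in H$ always implies $(\gamma\lhd\beta)\in H$.
- **(C)** $u(\beta)\le u(\delta)$ iff $(\alpha\lhd\delta)\in H$ always implies $(\alpha\lhd\beta)\in H$.

It remains to check that $x$ is a state. Condition (S1) follows from the above and (hyp). Condition (S4) follows from the reflexivity rules, (R) and (C). For (S5), apply (cut) with $\beta=\alpha$ to obtain $(\alpha<\alpha)\in H$.

For (S2), the rule $(\wedge\lhd)$ and (R) give $l(\alpha\wedge\beta)\le l(\alpha)\wedge l(\beta)$. Suppose, without loss of generality, that $u(\alpha)\le u(\beta)$. By $(\lhd\wedge)$ and (C), $(\gamma\lhd\alpha\wedge\beta)\in H$ implies $(\gamma\lhd\alpha)\in H$. Hence $u(\alpha)\le u(\alpha\wedge\beta)$. Disjunction is dual.

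The first inequality of (S3) is trivial if $(\beta<\alpha)\in H$, since its right side is then $1$. Otherwise $(\to<)$, $(\to\le)$ and (R) give $l(\alpha\to\beta)\le l(\beta)$, which suffices.

For the second inequality we may assume $u(\alpha\to\beta)<1$. Then $(\top\le(\alpha\to\beta))\in H$, so $(\alpha\le\beta)\in H$ and $(l(\alpha)\to u(\beta))=u(\beta)$. Suppose $(\gamma\lhd(\alpha\to\beta))\in H$. The rules give $(\gamma\lhd\beta)\in H$, except possibly when $\lhd$ is $<$ and $(\gamma<\top)\in H$. In that case $l(\gamma)=1$, so $(\gamma<\beta)\in H$ anyway. By (C), $u(\beta)\le u(\alpha\to\beta)$. ∎

## 4. Countermodels

Let $W_k$ be the set of all states $x$ with $H(x)\in\mathcal H_k$. If $h$ is an order automorphism of $[0,1]$, then $hx=(h\circ l_x,h\circ u_x)$ is a state and $H(hx)=H(x)$. So each $W_k$ is closed under order automorphisms. This closure will supply the infima and suprema that are not attained.

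For states $x,y$, let $\rho(x,y)$ be the largest $r\in[0,1]$ such that

$$l_x(\alpha)\wedge r\le l_y(\alpha'),\qquad u_y(\beta')\wedge r\le u_x(\beta)\tag{4}$$

for all lower pairs $(\alpha,\alpha')$ and upper pairs $(\beta,\beta')$. It exists by residuation. In the fuzzy case put $R=\rho$. In the crisp case put $R(x,y)=1$ if $\rho(x,y)=1$, and $R(x,y)=0$ otherwise.

**Lemma 7.** $R$ satisfies each of $\mathsf T,\mathsf B,\mathsf 4$ that belongs to $X$.

*Proof.* Define $\rho_0$ in the same way as $\rho$, using only basic pairs. If $\mathsf T\in X$, then $\rho_0(x,x)=1$ by (S4).

Suppose $\mathsf 4\in X$. For each basic pair $(\alpha,\alpha')$, the pair $(\alpha,\alpha)$ is basic of the same kind. With $r=\rho_0(x,y)\wedge\rho_0(y,z)$, we therefore have

$$l_x(\alpha)\wedge r\le l_y(\alpha)\wedge r\le l_z(\alpha'),\qquad u_z(\beta')\wedge r\le u_y(\beta)\wedge r\le u_x(\beta).$$

So $\rho_0$ is transitive.

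If $\mathsf B\notin X$, then $\rho=\rho_0$. If $\mathsf B\in X$, then (S5) gives $\rho(x,y)=\rho_0(x,y)\wedge\rho_0(y,x)$. This is symmetric, and it inherits reflexivity and transitivity from $\rho_0$. All three properties pass from $\rho$ to $R$. ∎

For points of $[0,1]^2$, say that $(a,a')$ *fits* $(b,b')$ if

$$a\ge b\Rightarrow a'\ge b'\qquad\text{and}\qquad a>b\Rightarrow a'>b'.$$

This holds automatically if $a<b$ or $a'>b'$. It is preserved when $a$ or $b'$ is decreased.

**Lemma 8.** Let $P,Q\subseteq[0,1]^2$ be finite sets, both containing $(0,0)$ and $(1,1)$. Suppose every member of $P$ fits every member of $Q$. Then some order automorphism $h$ of $[0,1]$ satisfies $a\le h(a')$ for all $(a,a')\in P$, and $h(b')\le b$ for all $(b,b')\in Q$.

*Proof.* By contraposition, $a'\le b'$ implies $a\le b$, and $a'<b'$ implies $a<b$. So there is $\varepsilon>0$ such that $a+\varepsilon(b'-a')\le b$ whenever $(a,a')\in P$, $(b,b')\in Q$ and $a'\le b'$. Put

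$$g(t)=\max\{a+\varepsilon(t-a'):(a,a')\in P,\ a'\le t\}.$$

The function $g$ is strictly increasing and satisfies the required inequalities. In particular, $g(0)=0$ and $g(1)=1$. Let $h$ be its piecewise linear interpolation at the second coordinates of the points of $P\cup Q$. ∎

**Lemma 9.** Let $k\le\infty$ and $x\in W_{k+1}$.

1. If $\mathsf D\in X$, some $y\in W_k$ has $R(x,y)=1$.
2. If $u_x(\Box\varphi)<t<1$, some $y\in W_k$ has $(R(x,y)\to u_y(\varphi))\le t$.
3. If $0<t<l_x(\Diamond\varphi)$, some $y\in W_k$ has $R(x,y)\wedge l_y(\varphi)\ge t$.

*Proof.* In each case we choose a modal rule instance whose displayed conclusion is contained in $H(x)$. By the definition of $\mathcal H_{k+1}$ and Lemma 6, some $z\in W_k$ has a premise contained in $H(z)$. We then specify $P$ and $Q$, obtain $h$ from Lemma 8, and put $y=hz$.

Let $I_x$ be the set of all links $i$ with $(\alpha_i\lhd_i\beta_i)\in H(x)$. Once $z$ is chosen, put

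$$
\begin{aligned}
P_0&=\{(l_x(\alpha),l_z(\alpha')):(\alpha,\alpha')\text{ lower}\},\\
Q_0&=\{(u_x(\beta),u_z(\beta')):(\beta,\beta')\text{ upper}\}.
\end{aligned}
$$

Both sets contain $(0,0)$ and $(1,1)$. The definition of $H(\cdot)$ gives the following.

> (‡) Fix a lower pair and an upper pair. If every link of $I_x$ formed from them has its primed relation in $H(z)$, then the corresponding point of $P_0$ fits the corresponding point of $Q_0$.

*Part 1.* Use the seriality rule with $I=I_x$. By (‡) we can take $P=P_0$ and $Q=Q_0$. Then (4) holds with $r=1$.

*Part 2, crisp case.* Use the box rule with $I=I_x$. Let $J$ consist of all lower pairs $(\gamma,\gamma')$ with $l_x(\gamma)>u_x(\Box\varphi)$. It contains $(\top,\top)$. Take

$$P=P_0,\qquad Q=Q_0\cup\{(t,u_z(\varphi))\}.$$

If $l_x(\alpha)\ge t$, then $(\alpha,\alpha')\in J$, so $l_z(\alpha')>u_z(\varphi)$. Together with (‡), this verifies the hypothesis of Lemma 8. We obtain $R(x,y)=1$ and $u_y(\varphi)\le t$.

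*Part 2, fuzzy case.* Use the same $I$ and $J$, and let $K$ index the premise contained in $H(z)$. Since $(\top,\top)\in J$, we have $u_z(\varphi)<1$. Choose $s\in(u_z(\varphi),1)$ so that $l_z$ takes no value in the open interval $(u_z(\varphi),s)$.

Call a lower pair $(\alpha,\alpha')$ *small* if $l_z(\alpha')\le u_z(\varphi)$. For every other lower pair, $l_z(\alpha')\ge s$. For a small pair, $(\alpha'\le\varphi)\notin H(z)$, which has two consequences:

- The pair is not in $J$, so $l_x(\alpha)<t$.
- Every link of $I_x$ with this lower pair belongs to $K$.

Take

$$
\begin{aligned}
P&=\{(l_x(\alpha),l_z(\alpha')):(\alpha,\alpha')\text{ small}\}\cup\{(1,1)\},\\
Q&=\{(u_x(\beta),u_z(\beta')\wedge s):(\beta,\beta')\text{ upper}\}\cup\{(t,s),(1,1)\}.
\end{aligned}
$$

The pair $(\bot,\bot)$ contributes $(0,0)$ to both sets. The points from small pairs fit the first family in $Q$ by (‡). They fit the two extra points because $l_x(\alpha)<t$. The point $(1,1)$ fits every member of $Q$ because $s<1$. So Lemma 8 applies.

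Put $r=h(s)\le t$. For small pairs, $l_y(\alpha')\ge l_x(\alpha)$. For the other lower pairs, $l_y(\alpha')\ge r$. For upper pairs,

$$u_y(\beta')\wedge r=h(u_z(\beta')\wedge s)\le u_x(\beta).$$

Thus $R(x,y)\ge r>u_y(\varphi)$, and $(R(x,y)\to u_y(\varphi))=u_y(\varphi)<t$.

*Part 3, crisp case.* Use the diamond rule with $I=I_x$. Let $J$ consist of all upper pairs $(\delta,\delta')$ with $u_x(\delta)<l_x(\Diamond\varphi)$. It contains $(\bot,\bot)$. Take

$$P=P_0\cup\{(t,l_z(\varphi))\},\qquad Q=Q_0.$$

If $t\ge u_x(\beta)$, then $(\beta,\beta')\in J$, so $l_z(\varphi)>u_z(\beta')$. With (‡), this shows that Lemma 8 applies. We obtain $R(x,y)=1$ and $l_y(\varphi)\ge t$.

*Part 3, fuzzy case.* Use the same $J$, and let $I$ consist of the links of $I_x$ whose upper pair is in $J$. Take

$$
\begin{aligned}
P&=\{(l_x(\alpha)\wedge t,l_z(\alpha')):(\alpha,\alpha')\text{ lower}\}\cup\{(t,l_z(\varphi)),(1,1)\},\\
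Q&=\{(u_x(\delta),u_z(\delta')):(\delta,\delta')\in J\}\cup\{(1,1)\}.
\end{aligned}
$$

Both contain $(0,0)$. The first family in $P$ fits the first family in $Q$ by (‡). So do the two extra points of $P$, because $u_z(\delta')<l_z(\varphi)\le1$ for pairs in $J$. Every point of $P$ fits $(1,1)$ because $t<1$. So Lemma 8 applies.

We obtain $l_y(\varphi)\ge t$. Moreover, (4) holds with $r=t$ for all lower pairs and all pairs in $J$. For the remaining upper pairs it holds because $u_x(\beta)\ge l_x(\Diamond\varphi)>t$. Hence $R(x,y)\ge t$. ∎

**Lemma 10.**

1. Every $H\in\mathcal H_\infty$ satisfies $\Gamma\not\models_L H$.
2. Suppose $\Gamma=\varnothing$ and $\mathsf 4\notin X$. Let $d$ be the largest modal depth in $\Sigma$. Then every $H\in\mathcal H_d$ satisfies $\not\models_L H$.

*Proof.* For part 1, take the worlds $W_\infty$ and the relation $R$. Put $p(x)=l_x(p)$ for variables in $\Sigma$, and give the other variables value $0$. By Lemmas 7 and 9(1), this is an $L$-model. We prove by induction on $\alpha\in\Sigma$ that

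$$l_x(\alpha)\le\alpha(x)\le u_x(\alpha).\tag{5}$$

The atomic and propositional cases follow from (S1)–(S3) and the monotonicity properties of the operations.

For $\Box\varphi$, (4) and the induction hypothesis give $l_x(\Box\varphi)\wedge R(x,y)\le\varphi(y)$ for every $y$. This proves the lower bound. The upper bound is trivial if $u_x(\Box\varphi)=1$. Otherwise Lemma 9(2) and the induction hypothesis give $\Box\varphi(x)\le t$ for every $t\in(u_x(\Box\varphi),1)$.

For $\Diamond\varphi$, (4) gives $R(x,y)\wedge\varphi(y)\le u_x(\Diamond\varphi)$ for every $y$. Lemma 9(3) gives $\Diamond\varphi(x)\ge t$ whenever $0<t<l_x(\Diamond\varphi)$. This completes the induction.

By (5), every member of $\Gamma$ has value $1$ everywhere, and each $x$ refutes $H(x)$. Apply Lemma 6.

For part 2, take as worlds the pairs $(x,k)$ with $0\le k\le d$ and $x\in W_k$. Give $p$ the value $l_x(p)$ at $(x,k)$. Let the accessibility degree from $(x,k)$ to $(y,k')$ be $R(x,y)$ if $|k-k'|\le1$, and $0$ otherwise. If $\mathsf D\in X$, reset the degree of each loop at level $0$ to $1$. Since transitivity is not required, this is an $L$-model.

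The same induction proves (5) at $(x,k)$ for formulas of modal depth at most $k$. Indeed, in a modal step $k\ge1$, every world accessible to a positive degree has level at least $k-1$, and Lemma 9 supplies witnesses at level $k-1$. Hence $(x,d)$ refutes $H(x)$. ∎

**Proof of Theorem 1.** Soundness is Lemma 4. For completeness, let $\Sigma$ consist of $\bot,\top$ and the subformulas of $\Gamma$ and $S$. If $S$ has no derivation over $\Sigma$, then Lemmas 5 and 10(1) give $\Gamma\not\models_L S$. ∎

## 5. Upper bounds

Take $\Sigma$ as in the last proof, and let $n=|\Sigma|$. Lemmas 4, 5 and 10 show that

$$\Gamma\not\models_L S\iff S\text{ is contained in a member of }\mathcal H_\infty.\tag{6}$$

If $\Gamma=\varnothing$ and $\mathsf 4\notin X$, we may replace $\mathcal H_\infty$ by $\mathcal H_d$, using Lemma 10(2) and $\mathcal H_\infty\subseteq\mathcal H_d$.

There are $2^{2n^2}$ sequents over $\Sigma$. There are $O(n^4)$ displayed local rule instances, so saturation can be tested in polynomial time. There are $O(n)$ pairs and $O(n^2)$ links. Thus a displayed modal rule instance, together with a choice of premise, is described by $O(n^2)$ bits.

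**EXPTIME.** We can compute $\mathcal H_{k+1}$ from $\mathcal H_k$ by exhaustive search in time $2^{O(n^2)}$. The sequence stabilizes within $2^{2n^2}$ rounds. By (6), global consequence is in EXPTIME for every $L$.

**PSPACE for validity when $\mathsf 4\notin X$.** The following alternating procedure tests whether $S$ is contained in a member of $\mathcal H_k$.

1. Existentially choose $H\supseteq S$, and reject unless $H$ is saturated.
2. If $k=0$, accept.
3. Universally choose a modal rule instance whose displayed conclusion is contained in $H$. Accept if there is none.
4. Existentially choose one of its premises, and recurse on it with $k-1$.

Starting with $k=d\le n$, this takes alternating polynomial time. Validity is therefore in PSPACE.

**coNP for validity when $\mathsf B,\mathsf 4\in X$.** Symmetry and transitivity give $R(x,y)\le R(x,x)$. If $X$ also contains $\mathsf D$ or $\mathsf T$, the frames are therefore exactly the reflexive, symmetric and transitive ones. Validity over these S5 frames is coNP-complete in both the crisp and the fuzzy case [3, 4].

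It remains to reduce KB4 to S5. Take a fresh variable $e$. Let $E=\Diamond e$ in the fuzzy case and $E=\neg\neg\Diamond e$ in the crisp case. Let $*$ fix atoms, commute with the propositional connectives, and satisfy

$$(\Box\varphi)^*=E\to\Box\varphi^*,\qquad(\Diamond\varphi)^*=E\wedge\Diamond\varphi^*.$$

Given an S5 model with relation $R'$, put $R(x,y)=E(x)\wedge R'(x,y)$, where $E$ is evaluated using $R'$. By (1) and symmetry, $E(x)\wedge R'(x,y)=E(y)\wedge R'(x,y)$. So $R$ is symmetric and transitive, and it is crisp in the crisp case. By induction, the value of $\varphi$ under $R$ equals that of $\varphi^*$ under $R'$.

Conversely, every symmetric transitive $R$ arises in this way. Obtain $R'$ by resetting the diagonal to $1$, and put $e(x)=R(x,x)$. Then $R'$ is an S5 relation, $E(x)=R(x,x)$, and $R(x,y)=E(x)\wedge R'(x,y)$. Hence $\varphi$ is KB4-valid iff $\varphi^*$ is S5-valid.

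## 6. Lower bounds

### 6.1 PSPACE and coNP

We use the double-negation translation of [1]. Write a classical modal formula without $\Diamond$, and replace each variable $p$ by $\neg\neg p$. In any Gödel model, the translation has the classical truth value of the original formula under the relation $\{R>0\}$ and the valuation $\{p>0\}$. This relation inherits the conditions in $X$. Conversely, classical models are crisp Gödel models.

So the corresponding classical logic reduces to $L$. This gives coNP-hardness in all cases. It gives PSPACE-hardness when $\mathsf 4\notin X$, because every classical modal logic between K and KTB is PSPACE-hard (see [16]).

### 6.2 EXPTIME

We reduce from *global satisfiability in classical K*: given a formula $\eta$, is there a nonempty Kripke model in which $\eta$ holds at every world? This problem is EXPTIME-complete [17, 18].

The idea is to use smaller truth values at greater depths of a tree. Deep descendants then contribute too little to affect the relevant suprema. A diamond over a transitive relation can thus act as a next-step operator, while a box still constrains the whole tree.

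Put $\eta$ in negation normal form, and let $\Phi$ be its set of subformulas, treating literals as atomic. A *slot* is an element of $\mathbb Z_3\times\Phi$. For each slot $\sigma$, introduce variables $q^\sigma$ and $p^\sigma_\chi$ for $\chi\in\Phi$. A **low** value of $p^\sigma_\chi$ will represent the truth of $\chi$.

For a slot $\sigma$ with first coordinate $i$, let $\Theta_\sigma$ be the conjunction of all the following formulas whose subscripts lie in $\Phi$. In (d) and (e), $\pi$ denotes the slot $(i+1,\alpha)$.

- **(a)** $p^\sigma_a\vee p^\sigma_{\neg a}$, for classical variables $a$.
- **(b)** $(p^\sigma_\alpha\vee p^\sigma_\beta)\to p^\sigma_{\alpha\wedge\beta}$.
- **(c)** $(p^\sigma_\alpha\wedge p^\sigma_\beta)\to p^\sigma_{\alpha\vee\beta}$.
- **(d)** $(\Diamond q^\pi\to\Diamond p^\pi_\gamma)\to p^\sigma_{\Diamond\alpha}$, for $\gamma\in\{\alpha,\eta\}$.
- **(e)** $(\Diamond q^\pi\to\Diamond p^\pi_\gamma)\to(p^\sigma_{\Diamond\alpha}\vee p^\sigma_{\Box\gamma})$.

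With $\sigma_0=(0,\eta)$, define

$$\Theta=\bigwedge_\sigma(q^\sigma\to\Theta_\sigma),\qquad \Omega=\bigvee_\sigma q^\sigma,\qquad G=q^{\sigma_0}\to p^{\sigma_0}_\eta.$$

These formulas contain no box and are computable in polynomial time.

**Lemma 11.** If $\eta$ is globally satisfiable, there is a crisp model in which $\Theta=1$ and $\Omega\le\frac12$ everywhere, and $G<1$ somewhere. Its relation can be chosen reflexive and transitive, or reflexive and symmetric.

*Proof.* Fix a classical model in which $\eta$ holds everywhere. We build a tree in which each node has a slot and is labelled by a classical world. The root has slot $\sigma_0$ and any label. Consider a node of depth $n$. For each $\Diamond\alpha\in\Phi$ true at its label, give it exactly one child with slot $(n+1\bmod 3,\alpha)$. Label this child by a classical successor satisfying $\alpha$.

Let $R$ be either the reflexive transitive closure or the reflexive symmetric closure of the child relation. Put $t_n=2^{-n-1}$. At a node $w$ of depth $n$ and slot $\sigma$, set

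$$q^\sigma(w)=t_n,\qquad p^\sigma_\chi(w)=\begin{cases}t_{n+1}&\text{if }\chi\text{ is true at the label of }w,\\ t_n&\text{otherwise.}\end{cases}$$

All other variables have value $0$ at $w$. Then $\Omega\le\frac12$ everywhere, and $G=t_1$ at the root.

To prove $\Theta(w)=1$, it suffices to show that each conjunct of $\Theta_\sigma$ has value at least $t_n$ at $w$. For (a), one of the two literals is false at the label.

In (b)–(e), the consequent has value $t_n$ or $t_{n+1}$. The first case is immediate, so assume the second. In (b) and (c), the antecedent then also has value $t_{n+1}$, so the conjunct has value $1$.

In (d) and (e), $w$ then has a child with slot $\pi$ whose label satisfies $\gamma$. Under the symmetric closure, no other node with slot $\pi$ is accessible from $w$. Under the transitive closure, any other such node has depth at least $n+4$. In both cases,

$$\Diamond q^\pi(w)=t_{n+1},\qquad\Diamond p^\pi_\gamma(w)=t_{n+2}.$$

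So the antecedent has value $t_{n+2}$, and the conjunct has value $1$. ∎

**Lemma 12.** Suppose a model admits a set $Z\subseteq W\times[0,1)$ with these properties:

- **(Z1)** If $(x,\tau)\in Z$ and $\Omega(x)>\tau$, then $\Theta(x)>\tau$.
- **(Z2)** If $(x,\tau)\in Z$, $0\le\tau'\le\tau$ and $R(x,y)>\tau'$, then $(y,\tau')\in Z$.
- **(Z3)** $(x_0,G(x_0))\in Z$ for some $x_0$.

Then $\eta$ is globally satisfiable.

*Proof.* A *configuration* is a triple $c=(x,\tau,\sigma)$ with $(x,\tau)\in Z$ and $p^\sigma_\eta(x)\le\tau<q^\sigma(x)$. Since $G(x_0)<1$, the triple $(x_0,G(x_0),\sigma_0)$ is a configuration. Say that $c$ *asserts* $\chi$ if $p^\sigma_\chi(x)\le\tau$. Every configuration asserts $\eta$.

By (Z1), $\Theta_\sigma(x)\ge q^\sigma(x)\wedge\Theta(x)>\tau$. If an implication has value above $\tau$ and its consequent has value at most $\tau$, then its antecedent has value at most $\tau$. So (a)–(c) give the following.

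- $c$ does not assert complementary literals.
- If $c$ asserts a conjunction, it asserts both conjuncts.
- If $c$ asserts a disjunction, it asserts a disjunct.

Suppose $c$ asserts $\Diamond\alpha$. Let $\pi$ be as in (d), and put

$$N=\{\alpha,\eta\}\cup\{\gamma:c\text{ asserts }\Box\gamma\}.$$

For $\gamma\in N$, (d) and (e) give $(\Diamond q^\pi\to\Diamond p^\pi_\gamma)(x)\le\tau<1$. Therefore the number $\tau'=\max_{\gamma\in N}\Diamond p^\pi_\gamma(x)$ satisfies $\tau'\le\tau$ and $\tau'<\Diamond q^\pi(x)$.

Choose $y$ with $R(x,y)\wedge q^\pi(y)>\tau'$. For $\gamma\in N$ we have $R(x,y)\wedge p^\pi_\gamma(y)\le\tau'$, and hence $p^\pi_\gamma(y)\le\tau'$. By (Z2), $(y,\tau',\pi)$ is a configuration asserting every member of $N$.

Now form a classical model on the configurations. Make a variable true where it is asserted. Let $c$ see $c'$ if $c'$ asserts every $\gamma$ such that $c$ asserts $\Box\gamma$. By induction, using the facts just proved, every asserted formula is true. So $\eta$ holds everywhere. ∎

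Define

$$F_1=(\Theta\wedge\Box\Theta)\to G,\qquad F_2=(\Theta\to G)\vee\Diamond(\Theta\to\Omega).$$

Suppose $\eta$ is globally satisfiable. Then Lemma 11 refutes both $F_1$ and $F_2$ in a crisp S4 model. It also gives $\Theta\not\models_L G$ whenever $\{\mathsf B,\mathsf 4\}\not\subseteq X$.

Conversely, in each of the following cases Lemma 12 shows that $\eta$ is globally satisfiable.

1. **$\Theta\not\models_L G$.** In a countermodel, take $Z=W\times[0,1)$.

2. **$F_1(x_0)<1$ in a fuzzy transitive model.** Take $Z=\{(x,\tau):0\le\tau<(\Theta\wedge\Box\Theta)(x)\}$. Conditions (Z1) and (Z3) are immediate. Condition (Z2) holds because (1) gives $(\Theta\wedge\Box\Theta)(y)\ge\Box\Theta(x)\wedge R(x,y)$.

3. **$F_2(x_0)<1$ in a crisp transitive model.** Let $U$ be the set of successors of $x_0$. Then $\Theta(x_0)>G(x_0)$, and $\Theta(y)>\Omega(y)$ for all $y\in U$. Take $Z=\{(x_0,G(x_0))\}\cup(U\times[0,1))$. These inequalities give (Z1) and (Z3), and transitivity gives (Z2).

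Consequently, $\eta\mapsto F_1$ reduces global unsatisfiability to every set of formulas between fuzzy K4 and crisp S4. The map $\eta\mapsto F_2$ reduces it to the diamond-only fragments of crisp K4, KD4 and S4. The map $\eta\mapsto(\Theta,G)$ reduces it to diamond-only global consequence whenever $\{\mathsf B,\mathsf 4\}\not\subseteq X$.

Since EXPTIME is closed under complement, all these problems are EXPTIME-hard. Together with Sections 5 and 6.1, this proves **Theorems 2 and 3**. ∎

## References

1. G. Metcalfe, N. Olivetti. Towards a proof theory of Gödel modal logics. *Logical Methods in Computer Science* 7(2:10), 2011.
2. M. Baaz, C. Fermüller. Analytic calculi for projective logics. *TABLEAUX 1999*.
3. X. Caicedo, G. Metcalfe, R. Rodríguez, J. Rogger. Decidability of order-based modal logics. *Journal of Computer and System Sciences* 88, 2017.
4. X. Caicedo, G. Metcalfe, R. Rodríguez, O. Tuyt. The one-variable fragment of Corsi logic. *WoLLIC 2019*, LNCS 11541, 70–83.
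5. X. Caicedo, R. Rodríguez. Bi-modal Gödel logic over [0,1]-valued Kripke frames. *Journal of Logic and Computation* 25, 2015.
6. R. Rodríguez, A. Vidal. Axiomatization of crisp Gödel modal logic. *Studia Logica* 109, 2021.
7. J. Rogger. *Decidability of Order-Based Modal Logics*. PhD thesis, University of Bern, 2016.
8. M. Bílková, T. Ferguson, D. Kozhemiachenko. Modal logic for reasoning about uncertainty and confusion. *TARK 2025*. arXiv:2505.02548.
9. M. Ferrari, C. Fiorentini, P. Giardini, R. Rodríguez. A Gödel modal logic over witnessed models. *AiML 2026*. arXiv:2606.31906.
10. P. Balbiani, M. Diéguez, D. Fernández-Duque, B. McLean. Constructive S4 modal logics with the finite birelational frame property. arXiv:2403.00201.
11. S. Borgwardt, F. Distel, R. Peñaloza. Decidable Gödel description logics without the finitely-valued model property. *KR 2014*.
12. A. Vidal. Undecidability and non-axiomatizability of modal many-valued logics. *Journal of Symbolic Logic* 87, 2022.
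13. O. Lahav, A. Avron. A semantic proof of strong cut-admissibility for first-order Gödel logic. *Journal of Logic and Computation* 23, 2013.
14. V. Pratt. Models of program logics. *FOCS 1979*.
15. M. Takano. Subformula property as a substitute for cut-elimination in modal propositional logics. *Mathematica Japonica* 37, 1992.
16. M. Rybakov, D. Shkatov. Complexity of finite-variable fragments of propositional modal logics of symmetric frames. arXiv:1910.02257.
17. E. Spaan. *Complexity of Modal Logics*. PhD thesis, University of Amsterdam, 1993.
18. C.-C. Chen, I-P. Lin. The complexity of propositional modal theories and the complexity of consistency of propositional modal theories. *LFCS 1994*.
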